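\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[An elementary proof of Gaussian sprinkled decoupling]{An elementary proof of the sprinkled decoupling inequality for Gaussian vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muirhead's inequality
\[ \P[X \in A_1 \cap A_2] - \P[X + \eps \in A_1]\P[X + \eps \in A_2] \le \frac{c \kappa}{\eps^2} \]
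and of its reverse. Here $X$ is any Gaussian vector, $A_1$ and $A_2$ are increasing events, and $\kappa$ is the largest absolute covariance between a coordinate supporting $A_1$ and one supporting $A_2$. The proof uses only the Harris inequality for independent random variables and basic properties of the Gaussian law. It gives $c=1$ whatever the signs of the covariances. It also bounds the error by $e^{-\eps^2/(4\kappa)}$, which answers a question of Muirhead.
\end{abstract}

\maketitle

\section{Sprinkled decoupling for Gaussian vectors}

This paper is concerned with bounds on the difference
\[ \P[X \in A_1 \cap A_2] - \P[X + \eps \in A_1]\P[X + \eps \in A_2] \]
for a Gaussian vector $X$ and increasing events $A_1,A_2$. If the difference is small, the events can be treated as independent once $X$ has been raised, or `sprinkled', by $\eps$. Estimates of this kind drive the multi-scale analysis of percolation models with long-range dependence (see e.g.\ \cite{sni12,rs13,pr15}).

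\smallskip
Muirhead \cite{mui23} proved a bound that holds for every Gaussian vector and involves only the largest covariance between the supports of the two events. We reprove it by an elementary argument, which also yields a smaller error. The complete proof is in Section~\ref{s:proof}.

\subsection{Statement of the inequality}
Throughout, $X = (X_i)_{1 \le i \le n}$ is a Gaussian vector, possibly degenerate and with any mean, and $K(i,j) = \Cov[X_i,X_j]$. A scalar added to a vector is added to each coordinate, and vectors are ordered coordinatewise. Events are Borel sets. We call $A$ \textit{increasing} if $x \in A$ and $y \ge x$ imply $y \in A$, and we write $A \in \sigma(I)$ if the restriction $x|_I$ determines whether $x \in A$. Given non-empty $I_1,I_2 \subseteq \{1,\ldots,n\}$, which may overlap, set
\[ \kappa_\pm = \max_{i \in I_1, \, j \in I_2} \max\{ \pm K(i,j), 0 \} . \]

\begin{theorem}
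\label{t:main}
Let $A_1 \in \sigma(I_1)$ and $A_2 \in \sigma(I_2)$ be increasing, and let $\eps > 0$. Then
\begin{equation}
\label{e:upper}
\P[X \in A_1 \cap A_2] - \P[X + \eps \in A_1]\P[X + \eps \in A_2] \le \min\Big\{ \frac{\kappa_+}{\eps^2} , \, e^{-\eps^2/(4\kappa_+)} \Big\}
\end{equation}
and
\begin{equation}
\label{e:lower}
\P[X - \eps \in A_1]\P[X - \eps \in A_2] - \P[X \in A_1 \cap A_2] \le \min\Big\{ \frac{\kappa_-}{\eps^2} , \, e^{-\eps^2/(4\kappa_-)} \Big\} ,
\end{equation}
where a right-hand side is zero if the corresponding $\kappa_\pm$ is zero.
\end{theorem}

\begin{remark}
This contains all of \cite[Theorem 1.1]{mui23}. Writing $K_{I_1,I_2} = (K(i,j))_{i \in I_1, j \in I_2}$, that theorem bounds both left-hand sides by $c\|K_{I_1,I_2}\|_\infty/\eps^2$ for a universal $c$, with $c=1$ and $c=0$ respectively when $K_{I_1,I_2} \ge 0$. Since $\kappa_\pm \le \|K_{I_1,I_2}\|_\infty$, we obtain $c=1$ in every case. If $K_{I_1,I_2} \ge 0$ then $\kappa_- = 0$, so we obtain $c=0$ in \eqref{e:lower}.
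\end{remark}

\subsection{Discussion and comparison with earlier work}

\subsubsection{The original proof}
The only earlier proof that we know of is the one in \cite[Section 2.1]{mui23}. It attaches a Lipschitz `threshold' function to each event, analyses the gradients of these functions, and bounds their covariance with the Ornstein--Uhlenbeck covariance formula. Hoeffding's formula and a local version of Pitt's theorem \cite{pit82} then give the result when $K_{I_1,I_2} \ge 0$. For general signs, a single independent Gaussian variable is added to the two blocks of coordinates, with equal or opposite signs. A further argument for each of the two inequalities, involving the Harris inequality, leads to $c=36$.

\smallskip
We borrow the idea of adding one Gaussian variable from that last step. Our observation is that it makes the thresholds unnecessary, and with them both covariance formulae and the reduction to non-degenerate vectors. Add the variable with \textit{opposite} signs to the two blocks of $X$, and with \textit{equal} signs to two independent copies of these blocks. If its variance is $\kappa_+/2$, each cross-covariance of the first vector is at most the corresponding one of the second. Monotonicity in the cross-covariances then compares the two probabilities directly. The only error is the probability that the added variable is too large for the sprinkling to absorb.

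\subsubsection{Gaussian comparison inequalities}
The monotonicity that we need (Lemma~\ref{l:mono}) is a classical relative of Slepian's inequality \cite{sle62}; see Joag-Dev, Perlman and Pitt \cite{jpp83}. Such results are normally proved by differentiating the expectation of a smooth function along the segment between two covariance matrices. We follow the same segment in finitely many steps, in the manner of Lindeberg's replacement method, and each step is an instance of the Harris inequality. Thus nothing has to be smoothed or differentiated.

\subsubsection{The size of the error}
It was asked in \cite[Question 1.6]{mui23} whether the error in the upper bound can be taken to be $c_1 \exp(-c_2 \eps^2/\|K_{I_1,I_2}\|_\infty)$ with universal constants. Bounds of this shape, with a prefactor growing with $|I_1|$ and $|I_2|$, were available for the Gaussian free field \cite{pr15} and for other fields with a suitable decomposition (see \cite[Section 1.2.2]{mui23}). By \eqref{e:upper} the answer is yes, with $c_1 = 1$ and $c_2 = 1/4$. In the other direction, $c_2$ cannot exceed $3+2\sqrt{2}$ \cite[Proposition 1.7]{mui23}.

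\begin{question}
What is the supremum of the admissible values of $c_2$?
\end{question}

\bigskip
\section{Proof of the inequality}
\label{s:proof}

We deduce Theorem \ref{t:main} from a comparison between two Gaussian vectors
\[ Y = (U,V) \quad \text{and} \quad Y' = (U',V') \quad \text{in } \R^k \times \R^l, \qquad \text{with } U \stackrel{d}{=} U' \text{ and } V \stackrel{d}{=} V' . \]
Their laws differ only through the numbers
\[ d_{ij} = \Cov[U'_i,V'_j] - \Cov[U_i,V_j] . \]
In this section $C = B_1 \times B_2$, where $B_1 \subseteq \R^k$ and $B_2 \subseteq \R^l$ are increasing Borel sets. In particular $C$ is increasing.

\subsection{The case of ordered covariances}
The Harris inequality \cite{har60} states that $\E[fg] \ge \E[f]\E[g]$ for bounded increasing Borel functions $f,g$ of finitely many independent real random variables. (For one variable $\xi$ with independent copy $\xi'$, take expectations in $(f(\xi)-f(\xi'))(g(\xi)-g(\xi')) \ge 0$; for several, integrate them out one at a time.) The inequality is reversed if $g$ is decreasing.

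\begin{lemma}
\label{l:mono}
If $d_{ij} \ge 0$ for all $i,j$, then $\P[Y \in C] \le \P[Y' + \delta \in C]$ for every $\delta > 0$.
\end{lemma}

\begin{proof}
Fix an integer $m \ge 1$. Let $(\xi_{ij})$ be a $k \times l$ array of independent centred Gaussian variables with variances $d_{ij}/(2m)$. Write $R_i = \sum_j \xi_{ij}$ and $S_j = \sum_i \xi_{ij}$ for its row and column sums, and set $W^\pm = (R,\pm S)$. Both $R$ and $S$ are increasing in $(\xi_{ij})$, and $-S \stackrel{d}{=} S$. So for each fixed $y = (u,v)$, two applications of the Harris inequality give
\begin{equation}
\label{e:harris}
\P[y + W^- \in C] \le \P[u + R \in B_1] \, \P[v + S \in B_2] \le \P[y + W^+ \in C] .
\end{equation}

Let $\Sigma$ and $\Sigma'$ be the covariance matrices of $Y$ and $Y'$. For $t = 0,\ldots,m$, let $Y_t$ be a Gaussian vector, independent of $(\xi_{ij})$, with mean $\E[Y] + \delta/2$ and covariance $(1-\frac{t}{m})\Sigma + \frac{t}{m}\Sigma'$. Since $\Cov[R_i,S_j] = d_{ij}/(2m)$, the covariance matrix of $W^+$ is that of $W^-$ plus $(\Sigma'-\Sigma)/m$. Hence the Gaussian vectors $Y_t + W^+$ and $Y_{t+1} + W^-$ have the same law. Conditioning on $Y_t$ and using \eqref{e:harris},
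\[ \P[Y_t + W^- \in C] \le \P[Y_t + W^+ \in C] = \P[Y_{t+1} + W^- \in C] , \qquad 0 \le t < m . \]
Now $Y_0 \stackrel{d}{=} Y + \delta/2$ and $Y_m \stackrel{d}{=} Y' + \delta/2$. With $\eta_m = \P[\|W^-\|_\infty > \delta/2]$, it follows that
\[ \P[Y \in C] - \eta_m \le \P[Y_0 + W^- \in C] \le \P[Y_m + W^- \in C] \le \P[Y' + \delta \in C] + \eta_m . \]
The coordinates of $W^-$ are centred with variance $O(1/m)$, so $\eta_m \to 0$ as $m \to \infty$.
\end{proof}

\subsection{The general case}
To allow negative $d_{ij}$ we sprinkle by a random amount. Let $Z$ be a standard Gaussian variable.

\begin{proposition}
\label{p:comp}
If $\kappa \ge 0$ and $d_{ij} \ge -\kappa$ for all $i,j$, then for every $\eps > 0$,
\[ \P[Y \in C] - \P[Y' + \eps \in C] \le \P\big[\sqrt{2\kappa}\,|Z| \ge \eps\big] . \]
\end{proposition}

\begin{proof}
Take $Z$ independent of $Y$ and $Y'$, and let $G = \eps/2 + \sqrt{\kappa/2}\,Z$. Abbreviate
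\[ p = \P[G \ge \eps] = \P[G \le 0], \qquad q = \P[Y \in C], \qquad r = \P[Y'+\eps \in C] , \]
so that the claim is $q - r \le 2p$. Consider the Gaussian vectors
\[ (U + G, \, V + \eps - G) \quad \text{and} \quad (U' + G, \, V' + G) . \]
Their first blocks are equal in law, and so are their second blocks because $\eps - G \stackrel{d}{=} G$. The cross-covariances of the second vector exceed those of the first by $d_{ij} + \kappa \ge 0$. Lemma~\ref{l:mono} therefore gives, for each $\delta > 0$, the middle inequality in
\[ (1-2p) q \le \P[(U+G, V+\eps-G) \in C] \le \P[Y' + G + \delta \in C] \le r + (1-r)\P[G + \delta > \eps] . \]
The outer two follow by conditioning on $G$: on the left we keep only the event $0 < G < \eps$, and on the right the conditional probability is at most $r$ when $G + \delta \le \eps$. Letting $\delta \downarrow 0$,
\[ q - r \le p\,(2q + 1 - r) . \]
This is at most $2p$, since by the union bound $1 - r \le \P[U \notin B_1] + \P[V \notin B_2] \le 2(1-q)$.
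\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $a = 1,2$, write $A_a = \{x : x|_{I_a} \in B_a\}$ with $B_a \subseteq \R^{I_a}$ increasing and Borel. Let $X'$ be an independent copy of $X$, and set
\[ Y = (X|_{I_1}, X|_{I_2}) \quad \text{and} \quad Y' = (X|_{I_1}, X'|_{I_2}) . \]
Apply Proposition \ref{p:comp} to the pair $(Y,Y')$ with $\kappa = \kappa_+$, and to the pair $(Y'-\eps, Y-\eps)$ with $\kappa = \kappa_-$. This bounds the left-hand sides of \eqref{e:upper} and \eqref{e:lower} by $\P[\sqrt{2\kappa}\,|Z| \ge \eps]$, for the respective values of $\kappa$. If $\kappa = 0$ this probability is zero. Otherwise put $s = \eps/\sqrt{2\kappa}$ in the standard tail estimates
\[ \P[|Z| \ge s] \le e^{-s^2/2} \qquad \text{and} \qquad \P[|Z| \ge s] \le \sqrt{\frac{2}{\pi}} \, \frac{e^{-s^2/2}}{s} \le \frac{1}{2s^2} , \]
where the last step uses $s e^{-s^2/2} \le e^{-1/2}$ and $\pi e > 8$.
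\end{proof}

\bigskip

\begin{thebibliography}{9}

\bibitem{har60}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\textit{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{jpp83}
K.~Joag-Dev, M.~D. Perlman, and L.~D. Pitt.
Association of normal random variables and Slepian's inequality.
\textit{Ann. Probab.}, 11(2):451--455, 1983.

\bibitem{mui23}
S.~Muirhead.
A sprinkled decoupling inequality for Gaussian processes and applications.
\textit{Electron. J. Probab.}, 28, article no.~107, 2023. arXiv:2302.06309.

\bibitem{pit82}
L.~D. Pitt.
Positively correlated normal variables are associated.
\textit{Ann. Probab.}, 10(2):496--499, 1982.

\bibitem{pr15}
S.~Popov and B.~R\'ath.
On decoupling inequalities and percolation of excursion sets of the Gaussian free field.
\textit{J. Stat. Phys.}, 159(2):312--320, 2015.

\bibitem{rs13}
P.-F. Rodriguez and A.-S. Sznitman.
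Phase transition and level-set percolation for the Gaussian free field.
\textit{Comm. Math. Phys.}, 320(2):571--601, 2013.

\bibitem{sle62}
D.~Slepian.
The one-sided barrier problem for Gaussian noise.
\textit{Bell System Tech. J.}, 41(2):463--501, 1962.

\bibitem{sni12}
A.-S. Sznitman.
Decoupling inequalities and interlacement percolation on $G \times \mathbb{Z}$.
\textit{Invent. Math.}, 187(3):645--706, 2012.

\end{thebibliography}

\end{document}
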